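\documentclass[a4paper,UKenglish,cleveref,thm-restate]{lipics-v2021}

\usepackage{tikz}

\hideLIPIcs
\nolinenumbers

\newcommand{\BigO}{\mathcal{O}}

\title{Coordinated Motion Planning: A Short Proof of the Makespan Bound for Densely Packed Polyominoes}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of the Makespan Bound for Densely Packed Polyominoes}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Computational geometry}
\keywords{multi-agent path finding, permutation routing, polyominoes, makespan}

\begin{document}

\maketitle

\begin{abstract}
We revisit \textsc{Multi-Agent Path Finding} for labeled agents that fill a simple polyomino, one per cell.
Fekete, Kosfeld, Kramer, Neutzner, Rieck, and Scheffer showed that, in a polyomino where every instance is solvable, agents within distance $d$ of their targets can reach them in $\BigO((d+\mu)^2/\zeta)$ parallel steps.
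Here $\mu$ is the \emph{depth} and $\zeta$ the \emph{bottleneck} of the polyomino, and the bound is worst-case optimal for $\mu\in\BigO(d)$.

We give a short proof of the full theorem, including efficient computability and optimality.
The upper bound rests on
(1) a spanning tree in which every agent's path stays in a small box;
(2) a partition of the polyomino into combs, obtained by rounding first along rows and then along columns;
(3) an edge coloring that splits an instance into coarse instances that are solved simultaneously.
The only theorems we import are K\H{o}nig's edge coloring theorem and the linear bound for routing on trees.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Robots that share a crowded floor must make room for one another in order to get anywhere.
\textsc{Multi-Agent Path Finding}~\cite{stern} formalizes this task: every agent has a start and a target, and we seek parallel motions without collisions whose total duration, the \emph{makespan}, is small.
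If all positions are occupied, agents can only move by rotating along cycles.

The largest distance $d$ between a start and its target is a lower bound on the makespan.
For rectangular grids, Demaine et al.~\cite{demaine} matched it up to a constant factor.
Fekete et al.~\cite{fekete} showed that this is impossible in general polyominoes, where many agents may have to share a thin passage.
Their main theorem bounds the makespan by $\BigO((d+\mu)^2/\zeta)$, where the bottleneck~$\zeta$ and the depth~$\mu$ measure the thinnest and the widest part of the domain.
Their proof combines several routing algorithms with an analysis of geodesic wavefronts and of overlapping regions.
We are not aware of another proof.

\subsection{Our contributions}
\label{subsec:contributions}

We prove the same theorem (\cref{thm:main}) by a simpler argument that uses no result of~\cite{fekete}.
Compared with the arXiv version of that paper, three things change.
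\begin{itemize}
\item A breadth-first search from the \emph{outer face} yields a spanning tree in which no agent strays far from its start.
We then decompose a tree instead of a polyomino, so there are no wavefronts or cut lengths to estimate (\cref{prop:depth}).
\item Two one-dimensional roundings partition the domain into \emph{disjoint} combs.
These replace the overlapping watersheds of~\cite{fekete}, and no conflicts have to be resolved (\cref{prop:combs}).
\item One edge coloring lemma (\cref{lem:lanes}), applied twice, replaces three imported algorithms: \textsc{RotateSort}~\cite{marberg}, routing in highly connected graphs~\cite{banerjee}, and routing in convex grid pieces~\cite{alpert}.
It also lets us treat depth and bottleneck independently, without a detour through scaled polyominoes.
\end{itemize}

\subsection{Related work}
\label{subsec:related-work}

\subparagraph*{Motion planning.}
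The closest work is that of Fekete et al.~\cite{fekete}, and we keep four of their ideas:
simulating matchings by local rotations,
covering most of the domain by aligned tiles of side $\lfloor\zeta/4\rfloor$,
processing a tree of patches in two alternating classes of parents with their children,
and deriving the lower bound from two rooms joined by a passage.
Simulated swaps already appear in the work of Demaine et al.~\cite{demaine}, and the three-rotation identity in \cref{lem:matching} is due to Yu and Rus~\cite{yurus}.
Recently, McManamon and Yu~\cite{mcmanamon} used such simulations to bound the worst-case makespan in other graph classes.
Deligkas et al.~\cite{deligkas} studied total travel length in discretized simple polygons, parameterized by the number of robots.

\subparagraph*{Routing via matchings and spanning trees.}
Alon, Chung, and Graham~\cite{acg} introduced routing via matchings and proved the bound for trees that we use.
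Splitting a permutation by a bipartite edge coloring goes back to the Slepian--Duguid theorem on switching networks~\cite{benes}, and it is the standard way to route in product graphs~\cite{acg,baumslag}.
\Cref{lem:lanes} adapts this method to groups of unequal size.
The spanning tree complementary to a breadth-first search tree of the faces is also known.
It was used by Ostrovskii~\cite{ostrovskii} to bound congestion, and by Lin and Lin~\cite{lin} to bound stretch.

\subsection{Preliminaries}
\label{subsec:preliminaries}

We use the model and terminology of~\cite{fekete}.

\subparagraph*{Domain.}
A \emph{(simple) polyomino} $P$ is the closed region bounded by a simple cycle $\partial P$ of the integer grid.
It consists of $n$ unit squares, its \emph{cells}; we assume $n>1$.
The \emph{dual graph} $G(P)$ joins cells that share a side, and distances in $G(P)$ are called \emph{geodesic}.
A \emph{cut} is a grid path that has both ends on $\partial P$ and otherwise runs through the interior of $P$.
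It is \emph{trivial} if $\partial P$ contains a path of at most the same length between its ends.
In particular, straight cuts are non-trivial.
All rectangles that we consider in $P$ are unions of cells.

\subparagraph*{Tiles.}
For an integer $k\geq1$, a \emph{tile} is a square $[ik,(i+1)k]\times[jk,(j+1)k]\subseteq P$ with $i,j\in\mathbb{Z}$.
The pairs $(i,j)$ of all tiles induce a subgraph $G_k(P)$ of the integer grid, so $G_1(P)=G(P)$.
We call a finite induced subgraph of the grid \emph{solid} if all its bounded faces are unit squares.

Every $G_k(P)$ is solid.
Indeed, a cycle drawn through the centers of its tiles lies in $P$, and hence so does the region it encloses.
An aligned $k\times k$ square whose center is strictly inside the cycle does not meet the cycle, so it lies in that region and is a tile.
Thus, $G_k(P)$ contains all grid vertices and edges inside any of its cycles.

\subparagraph*{Agents.}
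A \emph{configuration} places $n$ labeled agents bijectively on the cells.
In one \emph{step}, each agent waits or moves to an adjacent cell, such that the result is a configuration and no two agents trade places.
A step therefore rotates agents along disjoint cycles of $G(P)$.
A \emph{schedule} is a sequence of steps, and its length is the \emph{makespan}.

\subparagraph*{Problem statement.}
An \emph{instance} consists of a start and a target configuration.
We identify it with the permutation $\pi$ of the cells that takes each agent's start to its target.
Its \emph{diameter}~$d$ is the largest geodesic distance between a cell and its image, and a schedule is \emph{applicable} if it realizes $\pi$.
The polyomino is \emph{universally reconfigurable} if every instance has an applicable schedule.

\section{Reconfigurability and routing}
\label{sec:routing}

We first pass to a model that allows swaps.
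A \emph{round} in a graph exchanges the two agents on every edge of a matching, and to \emph{route} a permutation is to realize it by a sequence of rounds.
Routings in vertex-disjoint subgraphs can run in parallel.

\begin{theorem}[Alon, Chung, and Graham~\cite{acg}]
\label{thm:tree}
Every permutation of a tree with $N$ vertices, and hence of a connected graph with $N$ vertices, can be routed in at most $3N$ rounds.
The rounds can be computed in polynomial time.
\end{theorem}

\begin{lemma}
\label{lem:matching}
A polyomino $P$ is universally reconfigurable if and only if $G(P)$ is bridgeless and $n>4$.
In this case, every round in $G(P)$ can be simulated by $\BigO(1)$ steps.
\end{lemma}
\begin{proof}
No step moves an agent across a bridge.
The only bridgeless case with $1<n\leq4$ is the $2\times2$ square, in which the cyclic order of the agents never changes.
So the condition is necessary.
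By \cref{thm:tree}, it remains to simulate a round under this condition.

An edge $e$ is not a bridge, so it borders a bounded face, which is a $4$-cycle $A$.
Since $n>4$, some edge has exactly one end on $A$, and this edge lies on another $4$-cycle $B$.
The two cycles share an edge or a single vertex.
We number their cells accordingly, write $\alpha,\beta$ for their rotations, and multiply from left to right.
\begin{itemize}
\item If $\alpha=(1\,2\,5\,6)$ and $\beta=(2\,3\,4\,5)$, then $\gamma=(1\,2\,3\,4\,5\,6)$ is also a step, and $\alpha\beta\gamma^{-1}=(1\,2)$.
\item If $\alpha=(1\,2\,3\,4)$ and $\beta=(4\,5\,6\,7)$, then $\beta^{-1}\alpha^2\beta\alpha=(1\,4)(2\,5\,3)$, whose cube is $(1\,4)$.
\end{itemize}
Either way we swap along an edge of $A$, and conjugating by a power of $\alpha$ gives the swap along~$e$.
This takes $\BigO(1)$ steps inside a $3\times3$ square containing $e$.
Now choose one end of every edge of the matching, and classify the edges by its coordinates modulo $5$.
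In each of the $25$ classes, the swaps use disjoint sets of cells and can run in parallel.
\end{proof}

Our main tool reduces a permutation of cells to permutations of groups of cells.

\medskip
\descriptionlabel{Groups and lanes.}
Let a set of cells be partitioned into \emph{groups} $X_v$, $v\in V$, each with $m$ distinct marked cells $(v,1),\dots,(v,m)$.
The cells with mark $j$ form \emph{lane} $j$.
A permutation is \emph{internal} if it maps every group to itself.
A \emph{lane move} fixes all unmarked cells and maps $(v,j)$ to $(\sigma_j(v),j)$, where $\sigma_1,\dots,\sigma_m$ are permutations of $V$.

\begin{lemma}
\label{lem:lanes}
If every group has at most $bm$ cells, $b\in\mathbb{N}$, then every permutation $\pi$ of the cells is an alternating product of $b+1$ internal permutations and $b$ lane moves.
In these lane moves, $\sigma_j(v)=w\neq v$ only if $\pi$ maps some cell of $X_v$ into $X_w$.
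\end{lemma}
\begin{proof}
Draw an arc $v\to w$ for each agent with start in $X_v$ and target in $X_w$.
Then $v$ has in- and outdegree $|X_v|$, and we add dummy loops to raise both to $bm$.
By K\H{o}nig's theorem~\cite{koenig}, the edges of a regular bipartite multigraph split into perfect matchings.
Applied to tails and heads, this splits our arcs into $bm$ permutations of $V$, which we process in $b$ batches of $m$.

For a batch $\sigma_1,\dots,\sigma_m$, an internal permutation places on each cell $(v,j)$ the agent whose arc leaves $v$ in $\sigma_j$.
If that arc is a dummy loop, any remaining agent of the group fills the cell.
The lane move given by $\sigma_1,\dots,\sigma_m$ then takes the agents of the batch to their target groups, and no other agent changes its group.
After the last batch, one internal permutation completes $\pi$.
\end{proof}

\section{The role of bottleneck and depth}
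\label{sec:parameters}

We recall the two shape parameters of~\cite{fekete}.

\medskip
\descriptionlabel{Bottleneck.}
The \emph{bottleneck} $\zeta=\zeta(P)$ is the minimum length of a non-trivial cut.

\medskip
\descriptionlabel{Depth.}
The \emph{depth} $\mu=\mu(P)$ is the maximum geodesic distance from a cell to the boundary.
Instances with $\mu\in\BigO(d)$ are called \emph{narrow}.

\medskip
We begin with the lower bound.

\begin{proposition}
\label{prop:lower}
For all integers $2\leq z\leq d$, there is a universally reconfigurable polyomino with $\zeta=z$ and $\mu\leq d$ in which some instance of diameter $d$ needs makespan at least $\lfloor d/2\rfloor^2/z$.
\end{proposition}
\begin{proof}
Let $P$ be the union of the squares $[-2d,0]\times[z-2d,z]$ and $[0,2d]^2$.
They meet in a straight cut of length $z$.
We have $\mu\leq d$, and $P$ is universally reconfigurable by \cref{lem:matching}.
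The boundary consists of two walls at $x=\pm2d$, a monotone ceiling in $y\geq z$, and a monotone floor in $y\leq0$.
Two boundary vertices at $L_1$-distance less than $z$ lie on the same one of these four pieces, or on two sides with a common corner.
They are thus joined by a monotone boundary path, so every cut shorter than $z$ is trivial, and $\zeta=z$.

Let $m=\lfloor d/2\rfloor$, and exchange every cell of $[-m,0]^2$ with its translate by $(d-m,m)$.
Each such pair is joined by a monotone path through the row $0\leq y\leq1$, so the diameter is $d$.
Now $m^2$ agents must cross the cut from left to right, and at most $z$ can do so per step.
\end{proof}

For the upper bound, both parameters matter only through the squares that fit into $P$.
Considering the central cells of a square shows that
\begin{equation}
\label{eq:depth}
\text{every square in $P$ has side at most $2\mu+2$.}
\end{equation}
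In the other direction, the bottleneck provides squares everywhere.

\begin{lemma}
\label{lem:grow}
Let $q\leq\zeta/2$ be an integer.
Every rectangle in $P$ with both sides at most $q$ is contained in a $q\times q$ square in $P$.
\end{lemma}
\begin{proof}
By induction and symmetry, it suffices to show that a rectangle $R=[0,w]\times[0,h]\subseteq P$ with $w+h\leq\zeta$ can be extended in $P$ by a column on its left or right.
Suppose not.
Then $\partial P$ contains edges $\{0\}\times[i,i+1]$ and $\{w\}\times[j,j+1]$ with $0\leq i,j<h$.

A monotone grid path in $R$ from $(0,i)$ to $(w,j)$ has length $w+|i-j|<\zeta$, so it is a concatenation of boundary edges and trivial cuts.
Hence, $\partial P$ joins these two points by a path that is no longer, and is therefore also monotone.
This path stays in $R$ and avoids both the interior and the top side of $R$.
It thus follows the perimeter of $R$ by way of the bottom side.
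Likewise, $\partial P$ follows the perimeter from $(0,i+1)$ to $(w,j+1)$ by way of the top side.
So $\partial P$ contains the whole perimeter, and $P=R$.
But then a straight cut across $P$ has length $w<\zeta$ or $h<\zeta$, a contradiction.
\end{proof}

\section{Worst-case optimal makespan for narrow instances}
\label{sec:upper-bound}

We now turn to the main theorem.

\begin{restatable}[Fekete et al.~\cite{fekete}]{theorem}{mainTheorem}
\label{thm:main}
For every instance of diameter $d$ in a universally reconfigurable polyomino $P$, an applicable schedule of makespan $\BigO((d+\mu(P))^2/\zeta(P))$ can be computed in polynomial time.
For narrow instances, this bound is asymptotically optimal in the worst case.
\end{restatable}

In \cref{subsec:depth}, we prove a quadratic bound that ignores the bottleneck.
In \cref{subsec:bottleneck}, we apply it to tiles of side $k\in\Theta(\zeta)$.
This divides the number of rounds by $k^2$, while each round becomes only $\BigO(k)$ times as expensive.

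\subsection{Bounded makespan based on depth}
\label{subsec:depth}

Let $\square(v,r)$ denote the set of grid points at $L_\infty$-distance at most $r$ from $v$.

\begin{proposition}
\label{prop:depth}
Let $s\geq2$ be an integer, and let $H$ be a connected solid grid graph that contains no $s\times s$ block of vertices.
Let $\sigma$ be a permutation of its vertices such that each $v$ is joined to $\sigma(v)$ by a path of $H$ inside $\square(v,s)$.
Then $\sigma$ can be routed in $\BigO(s^2)$ rounds.
\end{proposition}
\begin{proof}
We proceed in three phases: we (I) choose a spanning tree, (II) cut it into patches, and (III) route the agents first to their target patches and then to their targets.

\medskip
\descriptionlabel{Phase (I).}
Every bounded face of $H$ lies in an $s\times s$ block of grid points, and some unit square of this block is not a face of $H$.
Walking toward that square, we reach the outer face after crossing at most $2s$ edges.
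So a breadth-first search tree $T^*$ of the plane dual of $H$, rooted at the outer face, has height at most $2s$.
The edges of $H$ not crossed by $T^*$ form a spanning tree $T$: they contain no cycle because $T^*$ reaches every face, and there are $|V(H)|-1$ of them by Euler's formula.

Let $e=uv$ be an edge outside $T$, and let $Z$ be the cycle it closes in $T$.
From any face inside~$Z$, the path in $T^*$ to the outer face must cross $Z$, which it can only do at $e$.
It does so within $2s$ crossings, passing through unit squares only.
Every vertex of $Z$ is a corner of such a face, so $Z\subseteq\square(u,2s)$.

Call the path in $T$ from $v$ to $\sigma(v)$ the \emph{track} of the agent starting at $v$.
Take the given path from $v$ to $\sigma(v)$, and replace each edge outside $T$ by the rest of its cycle.
The resulting walk in~$T$ contains the track and stays in $\square(v,3s)$.
Hence, every track has $L_\infty$-diameter at most $6s$.

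\medskip
\descriptionlabel{Phase (II).}
Root $T$ at any vertex $r$.
The \emph{patch} with root $r$ is the largest subtree that contains $r$ and lies in $\square(r,6s)$.
Remove it and recurse on the remaining rooted subtrees; their top patches are its \emph{children}.
The roots of a patch and of its child have $L_\infty$-distance exactly $6s+1$, so
\begin{equation}
\label{eq:roots}
\text{no track contains the roots of both a patch and one of its children.}
\end{equation}
The \emph{family} of a patch is its union with its children.
This is a subtree within $L_\infty$-distance $12s+1$ of its root, so it has $\BigO(s^2)$ vertices.

\medskip
\descriptionlabel{Phase (III).}
A patch $Q$ \emph{owns} an agent if it contains the topmost vertex of the agent's track.
By~\eqref{eq:roots}, such a track stays in the family of $Q$.
Also by~\eqref{eq:roots}, $Q$ owns every agent whose track uses the edge of $T$ between $Q$ and a child $Q'$.
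As $\sigma$ is a permutation and $T$ is a tree, equally many tracks use this edge in either direction.
So, among the agents owned by $Q$, as many start in $Q'$ as end in $Q'$.
This holds for every child, and hence also for $Q$ itself.

We can therefore permute the agents owned by $Q$ among their start positions so that each arrives in its target patch, fixing all other agents.
By \cref{thm:tree}, this takes $\BigO(s^2)$ rounds within the family of $Q$.
The patches at even levels of the recursion have disjoint families, so we treat them in parallel, and then do the same for the odd levels.
A last application of \cref{thm:tree}, to all patches in parallel, brings every agent to its target.
\end{proof}

\subsection{Faster schedules based on bottleneck}
\label{subsec:bottleneck}

From now on, let $k=\max\{1,\lfloor\zeta/4\rfloor\}$ and $H=G_k(P)$.
We distribute all cells among the tiles.

\begin{proposition}
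\label{prop:combs}
The cells of $P$ can be partitioned into sets $X_t\supseteq t$, one for each tile $t$, such that
\begin{enumerate}[(a)]
\item $X_t$ lies in the $3k\times3k$ square concentric with $t$;
\item every permutation of $X_t$ can be routed inside $X_t$ in $\BigO(k)$ rounds;
\item if a cell of $X_t$ is adjacent to a cell of $X_{t'}$, then $t$ and $t'$ have distance at most $9$ in $H$.
\end{enumerate}
In particular, $H$ is connected.
\end{proposition}
\begin{proof}
For $k=1$, take $X_t=t$.
Otherwise, \cref{lem:grow} applies with $q=2k$.

A \emph{bar} is a rectangle in $P$ of width $k$ and height $1$ whose left side has an $x$-coordinate divisible by $k$.
Two bars are adjacent if they share a side.
A \emph{run} is a maximal horizontal sequence of adjacent cells, and a \emph{stack} is a maximal vertical sequence of adjacent bars.
By \cref{lem:grow}, every run has at least $2k$ cells.
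It thus consists of one or more consecutive bars, with fewer than $k$ cells left over at either end.
In the same way, every stack consists of one or more consecutive tiles, with fewer than $k$ bars left over at either end.

Assign each cell to the nearest bar in its run, and each bar to the nearest tile in its stack.
The cells assigned to a bar form its \emph{tooth}.
The teeth of the bars assigned to a tile $t$ form the \emph{comb} $X_t$, see \cref{fig:comb}.
This gives~(a).

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.42]
  \fill[black!10] (-2,0)--(0,0)--(0,4)--(-1,4)--(-1,2)--(-2,2)--cycle;
  \fill[black!25] (0,3) rectangle (3,5);
  \fill[black!45] (0,0) rectangle (3,3);
  \draw (-2,0)--(3,0) (-2,1)--(3,1) (-2,2)--(3,2) (-1,3)--(3,3) (-1,4)--(3,4);
  \draw (3,0)--(3,5);
  \draw[dashed] (0,0)--(0,4);
  \draw[very thick] (-2,-1)--(-2,2)--(-1,2)--(-1,4)--(0,4)--(0,5)--(7,5);
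  \node at (5.3,2) {$P$};
  \node at (-2.4,3.8) {$\partial P$};
\end{tikzpicture}
\caption{A comb with five teeth for $k=3$: a tile (dark), leftover bars (medium), and leftover cells (light).}
\label{fig:comb}
\end{figure}

For~(b), apply \cref{lem:lanes} to $X_t$ with $m=k$ and $b=3$.
The groups are the teeth, and we mark the cells of each bar from left to right.
The teeth are disjoint horizontal paths and the lanes are disjoint vertical paths, all with at most $3k$ cells.
By \cref{thm:tree}, each of the seven factors takes at most $9k$ rounds.

For~(c), we first show that adjacent cells are assigned to bars at most three adjacencies apart.
This is clear for cells in the same run.
By \cref{lem:grow}, vertically adjacent cells $u,u'$ lie in a rectangle in $P$ of width $2k$ and height $2$.
It contains two vertically adjacent bars $B,B'$, in the runs of $u$ and $u'$, respectively.
The bar of $u$ is equal or adjacent to $B$, because the rectangle has no room for a whole bar between $u$ and $B$.
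The same holds for $u'$ and $B'$, which proves the claim.

Similarly, adjacent bars are assigned to tiles at distance at most three.
This is clear for bars in the same stack.
Horizontally adjacent bars lie in a $2k\times2k$ square in $P$.
It contains two adjacent tiles, one in each of the two stacks, and as before these are equal or adjacent to the assigned tiles.
Together, the two claims give~(c).
\end{proof}

It remains to put the pieces together.

\mainTheorem*
\begin{proof}
We may assume $d\geq1$, and by \cref{lem:matching} it suffices to count rounds.
Apply \cref{lem:lanes} to the instance $\pi$, with the combs as groups, $m=k^2$, and $b=9$.
We mark the cells of the tiles, in the same order in every tile.
By \cref{prop:combs}(b), each of the ten internal permutations takes $\BigO(k)$ rounds.

Consider one of the nine lane moves, given by permutations $\sigma_1,\dots,\sigma_m$ of the tiles, and let
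\[
s=\lceil(d+2\mu)/k\rceil+12.
\]
By~\eqref{eq:depth}, $H$ contains no $s\times s$ block.
If $\sigma_j(t)=t'\neq t$, then some path of length at most $d$ in $G(P)$ leads from $X_t$ to $X_{t'}$.
By \cref{prop:combs}(a), the combs it visits belong to vertices of $H$ in $\square(t,d/k+3)$.
By \cref{prop:combs}(c), these vertices can be linked to a walk from $t$ to $t'$ in $H$ that stays in $\square(t,s)$.
So \cref{prop:depth} routes each $\sigma_j$ on $H$ in $\BigO(s^2)$ rounds.

We execute these $m$ routings simultaneously, the $j$th one on lane $j$.
Their $i$th rounds together prescribe disjoint exchanges, each between two equally marked cells of adjacent tiles.
Split the edges of $H$ into four matchings by direction and parity, and treat one matching at a time.
Two horizontally matched tiles consist of $k$ rows of $2k$ cells, and every exchange between them stays within one row.
For vertically matched tiles, the same holds with columns.
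These rows or columns are disjoint paths, so \cref{thm:tree} handles the matching in $6k$ rounds.
Hence, the lane move takes $\BigO(ks^2)$ rounds in $G(P)$, and so does $\pi$.

If $k>1$, then $P$ contains a square of side $2k$ by \cref{lem:grow}.
With~\eqref{eq:depth}, we thus always have $k\leq\mu+1\leq\mu+d$.
Therefore $s\in\BigO((d+\mu)/k)$, and since $k\geq\zeta/8$, the makespan is
\[
\BigO(ks^2)=\BigO\bigl((d+\mu)^2/\zeta\bigr).
\]
The construction takes time polynomial in $n$.
We find $\zeta$ by shortest path computations between boundary vertices, and everything else consists of graph searches, bipartite matchings, and calls to \cref{thm:tree}.

For narrow instances, the bound is $\BigO(d^2/\zeta)$.
Here $\zeta\geq2$, as a cut of length $1$ would cross a bridge of $G(P)$.
\Cref{prop:lower} matches the bound for all $2\leq\zeta\leq d$.
For $\zeta>d$, it is $\BigO(d)$, and every applicable schedule has makespan at least $d$.
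\end{proof}

Routing each $\sigma_j$ by \cref{thm:tree} instead of \cref{prop:depth} takes at most $3n/k^2$ rounds in~$H$.
This recovers the area bound of~\cite{fekete} as well.

\begin{corollary}
\label{cor:area}
For every instance in a universally reconfigurable polyomino $P$ with $n$ cells, an applicable schedule of makespan $\BigO(n/\zeta(P))$ can be computed in polynomial time.
\end{corollary}

\section{Conclusions and future work}
\label{sec:conclusion}

The bound $\BigO((d+\mu)^2/\zeta)$ splits into two independent facts.
Limited depth provides a spanning tree that keeps every agent in a box of side $\BigO(d+\mu)$, which accounts for the numerator.
A large bottleneck allows us to coarsen the instance by a factor of $\Theta(\zeta)$, which accounts for the denominator.

\medskip
\descriptionlabel{Permutation routing.}
The ban on swaps enters the upper bound only through \cref{lem:matching}.
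Our proof therefore gives the same bounds for routing via matchings in the dual graph of any simple polyomino.

\medskip
\descriptionlabel{Further questions.}
We do not address the case of small bottleneck and depth much larger than $d$, which was left open in~\cite{fekete}.
Can makespan $\BigO(d+d^2/\zeta)$ be achieved regardless of depth?
Our schedules only rotate cycles of length four and six, so rotations along long cycles, as used in~\cite{demaine}, are a natural tool to add.

\begin{thebibliography}{10}

\bibitem{acg}
N.~Alon, F.~R.~K. Chung, and R.~L. Graham.
Routing permutations on graphs via matchings.
\emph{SIAM Journal on Discrete Mathematics}, 7(3):513--530, 1994.

\bibitem{alpert}
H.~Alpert, R.~Barnes, S.~Bell, A.~Mauro, N.~Nevo, N.~Tucker, and H.~Yang.
Routing by matching on convex pieces of grid graphs.
\emph{Computational Geometry}, 104:101862, 2022.

\bibitem{banerjee}
I.~Banerjee and D.~Richards.
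New results on routing via matchings on graphs.
In \emph{Fundamentals of Computation Theory (FCT)}, 2017. arXiv:1706.09355.

\bibitem{baumslag}
M.~Baumslag and F.~Annexstein.
A unified framework for off-line permutation routing in parallel networks.
\emph{Mathematical Systems Theory}, 24:233--251, 1991.

\bibitem{benes}
V.~E. Bene\v{s}.
\emph{Mathematical Theory of Connecting Networks and Telephone Traffic}.
Academic Press, 1965.

\bibitem{deligkas}
A.~Deligkas, E.~Eiben, R.~Ganian, and I.~Kanj.
Coordinated motion planning is FPT on discretized simple polygons.
In \emph{International Colloquium on Automata, Languages, and Programming (ICALP)}, LIPIcs 374, article~75, 2026.

\bibitem{demaine}
E.~D. Demaine, S.~P. Fekete, P.~Keldenich, H.~Meijer, and C.~Scheffer.
Coordinated motion planning: Reconfiguring a swarm of labeled robots with bounded stretch.
\emph{SIAM Journal on Computing}, 48(6):1727--1762, 2019.

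\bibitem{fekete}
S.~P. Fekete, R.~Kosfeld, P.~Kramer, J.~Neutzner, C.~Rieck, and C.~Scheffer.
Coordinated motion planning: Multi-agent path finding in a densely packed, bounded domain.
In \emph{International Symposium on Algorithms and Computation (ISAAC)}, LIPIcs 322, article~29, 2024.
arXiv:2409.06486.
Journal version in \emph{Autonomous Agents and Multi-Agent Systems}, 40, 2026.

\bibitem{koenig}
D.~K\H{o}nig.
\"Uber Graphen und ihre Anwendung auf Determinantentheorie und Mengenlehre.
\emph{Mathematische Annalen}, 77:453--465, 1916.

\bibitem{lin}
L.~Lin and Y.~Lin.
The minimum stretch spanning tree problem for typical graphs.
arXiv:1712.03497, 2017.

\bibitem{marberg}
J.~M. Marberg and E.~Gafni.
Sorting in constant number of row and column phases on a mesh.
\emph{Algorithmica}, 3:561--572, 1988.

\bibitem{mcmanamon}
L.~McManamon and J.~Yu.
Makespan bounds for synchronous pebble motion on graphs.
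arXiv:2611.05839, 2026.

\bibitem{ostrovskii}
M.~I. Ostrovskii.
Minimum congestion spanning trees in planar graphs.
arXiv:0909.3903, 2009.

\bibitem{stern}
R.~Stern et al.
Multi-agent pathfinding: Definitions, variants, and benchmarks.
In \emph{Symposium on Combinatorial Search (SoCS)}, pages 151--158, 2019.

\bibitem{yurus}
J.~Yu and D.~Rus.
Pebble motion on graphs with rotations: Efficient feasibility tests and planning algorithms.
In \emph{Algorithmic Foundations of Robotics XI}. Springer, 2015.

\end{thebibliography}

\end{document}
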